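\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\lL}{\lambda_1^{\mathcal L}}
\newcommand{\JL}{J_{\mathcal L}}

\begin{document}

\title{The critical magnetic field of relativistic hydrogenic atoms:\\ a short proof of its asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dolbeault, Esteban and Loss proved that the magnetic field $B(\nu)$ at which the ground state of the Dirac--Coulomb operator with coupling $\nu$ reaches the lower continuum satisfies $\nu\log B(\nu)\to\pi$ as $\nu\to0$. We give a short proof, based on one trial function for each of the two components of the spinor. It also shows that $B(\nu)$ lies between two constant multiples of $\nu^2e^{\pi/\nu}$.
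\end{abstract}

\noindent{\small\sl AMS classification.} {\small 35Q40, 81Q10; 35P15, 47A75, 81V45}

\section{Introduction}

This paper is about the magnetic field that is needed to push the ground state of a relativistic hydrogenic atom out of the spectral gap. We are mostly concerned with small nuclear charges, for which this field is exponentially large.

\medskip
Consider an electron bound to a point nucleus with coupling constant $\nu=Z\alpha\in(0,1)$, in a constant field of strength $B>0$ along the third axis. In relativistic units, and with $r=|x|$, its Hamiltonian is
\begin{equation}\label{H}
\begin{pmatrix}1-\nu/r&P\\ P&-1-\nu/r\end{pmatrix},\qquad
P:=-i\,\sigma\cdot(\nabla-iA)\,,\qquad A:=\frac B2\,(-x_2,x_1,0)\,,
\end{equation}
where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. The essential spectrum has the gap $(-1,1)$. The ground state energy $\lambda_1(\nu,B)$ reaches the bottom of this gap at a finite value $B(\nu)$ of the field, called {\it critical}. The main theorem of Dolbeault, Esteban and Loss in \cite{DEL1} is
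\begin{equation}\label{limit}
\lim_{\nu\to0}\,\nu\log B(\nu)=\pi\,.
\end{equation}
We shall prove the stronger statement that, for an explicit constant $c>0$,
\begin{equation}\label{main}
c\,\nu^2\,e^{\pi/\nu}\ \le\ B(\nu)\ \le\ 8\,e^2\,\nu^2\,e^{\pi/\nu}\qquad\forall\;\nu\in(0,1/4]\,.
\end{equation}

\medskip
The proof in \cite{DEL1} diagonalizes the free magnetic Dirac operator and uses a second min--max principle in that representation. It then compares $\lambda_1$, from both sides, with a problem restricted to the lowest Landau level, and analyzes the first eigenvalue of a one-dimensional Schr\"odinger operator whose potential is defined implicitly. A variant is outlined by the same authors in \cite{DEL2}. It rests on a scaling formula for $B(\nu)$, proved by a truncation argument, and it takes the Landau level estimates and the one-dimensional analysis from \cite{DEL1}. We know of no other proof.

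Our starting point is that the energy is a minimum over the upper component $\phi$ of a maximum over the lower component $\chi$. An upper bound requires one good $\phi$, and a lower bound requires one good rule $\phi\mapsto\chi$. If $\Pi$ denotes the projector on the lowest Landau level, the rule is
\begin{equation}\label{rule}
\chi=i\,\tan\theta(x_3)\;\Pi\,\phi+\sgn(P)\,(1-\Pi)\,\phi\,,
\end{equation}
with an explicit angle $\theta$. The second term controls the Coulomb singularity in the higher levels. The first term reduces what is left to a pointwise inequality. The angle grows like $\frac\nu2\log B$ and has to stay below $\pi/2$, which explains the constant in \eqref{limit}. There is no change of representation and no eigenvalue problem to analyze, and no continuity of $\lambda_1$ is needed.

The complete proof of \eqref{main} consists of the definitions in Section~\ref{S:def} and of Sections~\ref{S:landau}--\ref{S:asymp}. The remaining two subsections are not needed for it. They show that the method also gives the other two principal estimates of \cite{DEL1}. In Section~\ref{S:rough} we improve the bound $B(\nu)\ge4/(5\nu^2)$ to $B(\nu)\ge1/\nu^2$, and in Section~\ref{S:1d} we recover the comparison with the one-dimensional model.

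\medskip
Several ingredients are borrowed, although we reprove them. The splitting of the Coulomb energy between Landau levels, its control by Hardy's inequality, and the use of a cosine in a logarithmic variable come from \cite{DEL1}. Trial functions in the lowest level are combined with Jensen's inequality in \cite{DEL2}. Without magnetic field, M\"uller \cite{M} bounds the min--max from below by taking for $\chi$ a weighted version of $\sgn(P)\,\phi$. The tangent in \eqref{rule} is the classical substitution of Riccati and Pr\"ufer. What we add is the combination \eqref{rule} and the explicit choices that lead to \eqref{main}.

\medskip
In the physics literature, Oraevskii, Rez and Semikoz \cite{ORS} computed the critical field by matching asymptotic solutions in the lowest Landau level; see also \cite[Eq.~(20)]{GMV}. As $\nu\to0$ their formula behaves like $2\,e^{3\gamma}\nu^2e^{\pi/\nu}$, where $\gamma$ is Euler's constant. Estimate \eqref{main} confirms this order of magnitude for the full operator. We do not prove that $B(\nu)\,\nu^{-2}e^{-\pi/\nu}$ converges.

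\section{Ground state energy and first bounds on the critical field}

In this section we recall the definitions and try out the method on a bound that holds for all couplings. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\R^3,\C^2)$.

\subsection{The variational problem}\label{S:def}

For $\lambda\ge-1$ and $\phi\in C_0^\infty(\R^3,\C^2)\setminus\{0\}$, let
\[
J[\phi,\lambda]:=\int_{\R^3}\left(\frac{|P\phi|^2}{1+\lambda+\nu/r}+\Big(1-\lambda-\frac\nu r\Big)|\phi|^2\right)d^3x\,.
\]
This is a decreasing function of $\lambda$. Let $\lambda[\phi]$ be its zero if $J[\phi,-1]>0$, and let $\lambda[\phi]=-1$ otherwise. As in \cite{DEL1}, we set
\[
\lambda_1(\nu,B):=\inf_\phi\lambda[\phi]\,,\qquad
B(\nu):=\inf\Big\{B>0\;:\;\lim_{b\nearrow B}\lambda_1(\nu,b)=-1\Big\}\,.
\]
When $\lambda_1(\nu,B)$ belongs to $(-1,1)$, it is the lowest eigenvalue of \eqref{H} in the gap, by the min--max principle of \cite{DES}; see \cite[Theorem~1]{DEL1}. This explains the terminology, but our proofs use only the following immediate consequences of the definitions.
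\begin{itemize}
\item If $J[\phi,\lambda]\ge0$ for all $\phi$, then $\lambda_1\ge\lambda$. If $\inf_{b\le B}\lambda_1(\nu,b)>-1$, then $B(\nu)\ge B$.
\item If $J[\phi,\lambda]<0$ for one $\phi$, then $\lambda_1\le\lambda$. If $\lambda_1(\nu,b)=-1$ for all $b>B$, then $B(\nu)\le B$.
\end{itemize}
In the second item, truncation and mollification allow us to use any Lipschitz function $\phi$ which decays exponentially together with its gradient.

All our lower bounds come from completing a square. Since $|u|^2/W\ge2\Re(\bar v\cdot u)-W|v|^2$ for $W>0$, we have for every $\chi\in L^2(\R^3,\C^2)$
\begin{equation}\label{dual}
J[\phi,\lambda]\ \ge\ 2\Re(\chi,P\phi)+(1-\lambda)\|\phi\|^2-(1+\lambda)\|\chi\|^2-\nu\int_{\R^3}\frac{|\phi|^2+|\chi|^2}r\,d^3x\,.
\end{equation}

\subsection{Bounds for all couplings}\label{S:rough}

\begin{theorem}\label{T:rough}
For all $\nu\in(0,1)$,
\[
\frac1{\nu^2}\ \le\ B(\nu)\ \le\ \frac{18\,\pi\,\nu^2}{[3\nu^2-2]_+^2}\,.
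\]
\end{theorem}

\begin{proof}
It is enough, for the lower bound, to show that $\lambda_1\ge\lambda:=-\nu\sqrt B$ whenever $\nu\sqrt B<1$. Let $\sigma_r:=\sigma\cdot x/r$ and $K:=1-i\,\sigma\cdot(x\wedge\nabla)$. The operator $K$ acts on the angular variables only, its eigenvalues are the nonzero integers, and
\[
P=-i\,\sigma_r\Big(\partial_r+\frac1r-\frac Kr\Big)-\sigma\cdot A\,,\qquad |A|\le\frac{Br}2\,.
\]
As in \cite{DELV}, we distinguish the two signs of $K$. With $t:=\sqrt B\,r$, take
\[
\chi=i\,h(r)\,\sigma_r\,\sgn(K)\,\phi\,,\qquad h(r):=\nu\,[1-t]_+\,.
\]
On each sphere centered at the origin, the $L^2$ norm of $\chi$ is $h$ times that of $\phi$. Using $|K|\ge1$ and an integration by parts in $r$, we get
\[
2\Re(\chi,P\phi)\ge\int_{\R^3}\Big(\frac{2h}r-|h'|-Brh\Big)|\phi|^2\,d^3x\,.
\]
Since $\|\chi\|\le\|\phi\|$, it follows from \eqref{dual} that
\[
J[\phi,\lambda]\ge\int_{\R^3}\big(U+2\nu\sqrt B\,\big)|\phi|^2\,d^3x\,,\qquad U:=\frac{2h-\nu(1+h^2)}r-|h'|-Brh\,.
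\]
For $t<1$ we use $h^2\le(1-t)^2$ and find $U\ge-\nu\sqrt B\,(1+2t-t^2)\ge-2\nu\sqrt B$. For $t>1$ we have $U=-\nu/r\ge-\nu\sqrt B$. Hence $J[\phi,\lambda]\ge0$.

The upper bound is the computation of \cite{DEL1}. The function $\phi=(B/2\pi)^{3/4}e^{-Br^2/4}\binom10$ satisfies $|P\phi|=\frac B2|x_3|\,|\phi|$, so that $J[\phi,-1]=2-\sqrt{2B/\pi}\,\big(\nu-\frac2{3\nu}\big)$. This is negative as soon as $B$ exceeds the stated value.
\end{proof}

\section{The critical field at small coupling}

From now on we write $z=x_3$ and $s=\sqrt{x_1^2+x_2^2}$.

\subsection{Landau levels and the Coulomb potential}\label{S:landau}

We need some standard facts, see \cite[Section~7.1]{T}. The operator $P$ is essentially selfadjoint on $C_0^\infty$, and $P^2=-(\nabla-iA)^2-B\sigma_3$. Its transverse part $L:=P+i\,\sigma_3\,\partial_z$ anticommutes with $\sigma_3$, so that $P^2=L^2-\partial_z^2$. In $L^2(\R^2,\C^2)$, the spectrum of $L^2$ is $\{0,2B,4B,\dots\}$, and its kernel consists of the square integrable functions
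\[
F(x_1+ix_2)\,g(s)\binom10\,,\qquad F\ \mbox{entire}\,,\qquad g(s):=\sqrt{\frac B{2\pi}}\;e^{-Bs^2/4}\,.
\]
Let $\Pi$ be the orthogonal projector on this kernel, applied at each fixed $z$, and let $\Pi^c:=1-\Pi$. Then $\Pi$ commutes with $P$ and with functions of $z$, and
\[
P=-i\,\partial_z\quad\mbox{on }\operatorname{Ran}\Pi\,,\qquad P^2\ge2B\quad\mbox{on }\operatorname{Ran}\Pi^c\,.
\]
The simplest elements of $\operatorname{Ran}\Pi$ are the functions $\phi_f:=g(s)\,f(z)\binom10$. They see the potential
\begin{equation}\label{a}
a(z):=\int_0^\infty\frac{B\,s\,e^{-Bs^2/2}}{\sqrt{s^2+z^2}}\,ds\ \le\ \min\left(\sqrt{\frac{\pi B}2}\,,\ \frac1{|z|}\right).
\end{equation}

\begin{lemma}\label{L:coulomb}
If $\xi_0\in\operatorname{Ran}\Pi$, and if $\xi_1\in\operatorname{Ran}\Pi^c$ is in the domain of $P$, then
\[
\int_{\R^3}\frac{|\xi_0|^2}r\,d^3x\le\int_{\R^3}a(z)\,|\xi_0|^2\,d^3x\,,\qquad
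\int_{\R^3}\frac{|\xi_1|^2}r\,d^3x\le\sqrt6\,\big(\xi_1,|P|\,\xi_1\big)\,.
\]
\end{lemma}

\begin{proof}
Fix $z$. The mean of $|F|^2$ on the circle of radius $s$ is nondecreasing in $s$, while $1/r$ is decreasing. By Chebyshev's inequality for the probability measure $B\,s\,e^{-Bs^2/2}\,ds$, the average of their product is at most the product of their averages. This is the first estimate.

By Hardy's inequality and the diamagnetic inequality, $r^{-2}\le-4\,(\nabla-iA)^2\le4\,(P^2+B)$. Taking square roots preserves operator inequalities, so $r^{-1}\le2\sqrt{P^2+B}$. On $\operatorname{Ran}\Pi^c$ we have $P^2+B\le\frac32P^2$, and the second estimate follows.
\end{proof}

\subsection{Elimination of the higher levels}

\begin{lemma}\label{L:reduce}
Let $\kappa>0$, $\delta\in(0,1/\sqrt6\,]$ and $\lambda\ge-1$ satisfy
\[
\frac1\kappa+\frac1\delta=\frac1\nu\,,\qquad\lambda\le(1-\sqrt6\,\delta)\sqrt{2B}\,.
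\]
Let $\phi\in C_0^\infty(\R^3,\C^2)$ and $\phi_0:=\Pi\,\phi$. Then, for every $\chi_0\in\operatorname{Ran}\Pi$,
\begin{equation}\label{reduced}
J[\phi,\lambda]\ge2\Re(\chi_0,-i\,\partial_z\phi_0)+\int_{\R^3}\Big((1-\lambda-\kappa a)|\phi_0|^2-(1+\lambda+\kappa a)|\chi_0|^2\Big)\,d^3x\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_1:=\Pi^c\phi$ and $\chi_1:=\sgn(P)\,\phi_1$. Then $\chi_1\in\operatorname{Ran}\Pi^c$, $\|\chi_1\|=\|\phi_1\|$ and
\[
(\chi_1,P\phi_1)=(\chi_1,|P|\,\chi_1)=(\phi_1,|P|\,\phi_1)=:\tau\ \ge\ \sqrt{2B}\,\|\phi_1\|^2\,.
\]
We use \eqref{dual} with $\chi=\chi_0+\chi_1$. Only the Coulomb term couples the ranges of $\Pi$ and $\Pi^c$. By the Cauchy--Schwarz inequality, $\nu\,|u+v|^2\le\kappa\,|u|^2+\delta\,|v|^2$, so Lemma~\ref{L:coulomb} gives
\[
\nu\int_{\R^3}\frac{|\phi|^2+|\chi|^2}r\,d^3x\le\kappa\int_{\R^3}a\,\big(|\phi_0|^2+|\chi_0|^2\big)\,d^3x+2\sqrt6\,\delta\,\tau\,.
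\]
Thus $J[\phi,\lambda]$ exceeds the right hand side of \eqref{reduced} by at least $2\,(1-\sqrt6\,\delta)\,\tau-2\lambda\,\|\phi_1\|^2\ge0$.
\end{proof}

\subsection{The asymptotic law}\label{S:asymp}

\begin{theorem}\label{T:main}
Let $c:=(2/\pi)^5\,e^{-2-\pi\sqrt6}$. For all $\nu\in(0,1/4]$,
\[
c\,\nu^2\,e^{\pi/\nu}\ \le\ B(\nu)\ \le\ 8\,e^2\,\nu^2\,e^{\pi/\nu}\,.
\]
In particular, $\lim_{\nu\to0}\nu\log B(\nu)=\pi$.
\end{theorem}

By Section~\ref{S:def}, the theorem follows from the next two propositions.

\begin{proposition}\label{P:lower}
Let $\nu\in(0,1/4]$, and define $\kappa\in(\nu,1)$ by $1/\kappa=1/\nu-\sqrt6$. If $B\le c\,\nu^2e^{\pi/\nu}$, then $\lambda_1(\nu,B)\ge-1+\sin^2\kappa$.
\end{proposition}

\begin{proof}
Let $\varepsilon:=\sin^2\kappa$ and
\[
\theta(z):=\int_0^z\big[\kappa\,a(y)-\varepsilon\big]_+\,dy\,.
\]
By \eqref{a}, the assumption on $B$, and $\varepsilon\ge(2\kappa/\pi)^2$, we have
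\[
\kappa\,a\ \le\ \kappa\,\nu\,(2/\pi)^2\,e^{\frac\pi{2\kappa}-1}\ \le\ \varepsilon\,e^{\frac\pi{2\kappa}-1}=:M\,.
\]
Again by \eqref{a}, the set $\{y>0:\kappa\,a(y)>t\}$ has measure at most $\kappa/t$. Since $a$ is even, we obtain
\[
|\theta|\le\int_\varepsilon^M\frac\kappa t\,dt=\frac\pi2-\kappa\,,\qquad\mbox{hence}\qquad\cos^2\theta\ge\varepsilon\,.
\]
In particular, $h:=\tan\theta$ and $h'$ are bounded. We apply Lemma~\ref{L:reduce} with $\delta=1/\sqrt6$, $\lambda=-1+\varepsilon\le0$ and $\chi_0=i\,h\,\phi_0$. An integration by parts shows that $2\Re(\chi_0,-i\,\partial_z\phi_0)=\int h'\,|\phi_0|^2\,d^3x$. Therefore
\begin{align*}
J[\phi,-1+\varepsilon]&\ge\int_{\R^3}\Big(h'+2-(\varepsilon+\kappa a)(1+h^2)\Big)|\phi_0|^2\,d^3x\\
&=\int_{\R^3}\Big(\theta'-(\kappa a-\varepsilon)+2\,(\cos^2\theta-\varepsilon)\Big)\frac{|\phi_0|^2}{\cos^2\theta}\,d^3x\ \ge\ 0\,.\qedhere
\end{align*}
\end{proof}

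\begin{proposition}\label{P:upper}
Let $\nu\in(0,1)$. If $B\ge8\,e^2\,\nu^2e^{\pi/\nu}$, then $\lambda_1(\nu,B)=-1$.
\end{proposition}

\begin{proof}
Let $\ell:=\sqrt{2/B}$ and $\rho(z):=\sqrt{z^2+\ell^2}$. For the probability measure $g^2\,dx_1\,dx_2$, the mean of $r^2$ is $\rho^2$. By Jensen's inequality, the mean of $r$ is at most $\rho$ and the mean of $1/r$ is at least $1/\rho$. Hence, with $z=\ell\sinh y$ and $f(z)=u(y)$ real valued,
\[
J[\phi_f,-1]\le\int_\R\Big(\frac\rho\nu\,f'^2-\frac\nu\rho\,f^2+2f^2\Big)\,dz
=\int_\R\Big(\frac{u'^2}\nu-\nu\,u^2\Big)\,dy+2\ell\int_\R u^2\cosh y\;dy\,.
\]
Take $u(y)=\cos ky$ for $|y|\le T$ and $u=0$ elsewhere, where $T:=\frac\pi{2\nu}+1$ and $k:=\frac\pi{2T}$. Since $\nu/k=1+2\nu/\pi$, the first integral on the right is
\[
-\frac{k^2\,T}\nu\Big(\frac{\nu^2}{k^2}-1\Big)<-\frac{k^2}\nu\cdot\frac\pi{2\nu}\cdot\frac{4\nu}\pi=-\frac{2k^2}\nu\,.
\]
Since $u$ is even and $0\le u(y)\le k\,(T-y)$ for $y\le T$, the second integral is
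\[
\int_\R u^2\,e^y\,dy\le k^2\int_{-\infty}^T(T-y)^2\,e^y\,dy=2k^2e^T\,.
\]
Thus $J[\phi_f,-1]<2k^2\,(2\ell e^T-1/\nu)$. The assumption on $B$ says exactly that $2\ell e^T\le1/\nu$.
\end{proof}

\noindent{\bf Remark.} {\sl Proposition~\ref{P:upper} implies $B(\nu)\le e^{8/\nu^2}$ on $(0,1)$. Together with Theorem~\ref{T:rough}, this contains all the bounds on $B(\nu)$ obtained in \cite[Section~2]{DEL1}.}

\subsection{Comparison with the one-dimensional model}\label{S:1d}

For $\kappa>0$ and $f\in C_0^\infty(\R,\C)$, let
\[
\JL[f,\lambda,\kappa]:=\int_\R\left(\frac{|f'|^2}{1+\lambda+\kappa a}+(1-\lambda-\kappa a)\,|f|^2\right)dz\,,
\]
and define $\lL(\kappa,B)\ge-1$ from $\JL$ in the way $\lambda_1$ was defined from $J$. If $f(z)=f_0(z/n)$ with $f_0(0)\ne0$ and $n$ large, then $\JL[f,1,\kappa]$ and $J[\phi_f,1]$ are negative. Hence $\lL<1$ and $\lambda_1<1$. The following theorem is stated in \cite{DEL1} for subcritical fields.

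\begin{theorem}\label{T:compare}
Assume that $d:=\sqrt2-2\,(1+\sqrt2)\,(\nu+\sqrt\nu)$ is positive and that $B>d^{-2}$. Then
\[
\lL\big(\nu+\nu^{3/2},B\big)\ \le\ \lambda_1(\nu,B)\ \le\ \lL\big(\nu-\nu^{3/2},B\big)\,.
\]
\end{theorem}

\begin{proof}
Let $\eta:=\sqrt\nu$. For the lower bound, take $\kappa=\nu\,(1+\eta)$, $\delta=\nu+\eta$ and $\lambda=\lL(\kappa,B)$. We may assume that $\lambda>-1$. Lemma~\ref{L:reduce} applies, because $(1-\sqrt6\,\delta)\sqrt{2B}\ge d\sqrt B>1>\lambda$. With $\chi_0=-i\,\partial_z\phi_0/(1+\lambda+\kappa a)$, it gives
\[
J[\phi,\lambda]\ge\int_{\R^2}\JL\big[\phi_0(x_1,x_2,\cdot),\lambda,\kappa\big]\,dx_1\,dx_2\ge0\,,
\]
where $\phi_0$ is identified with its only nonzero component.

\medskip
For the upper bound, take $\kappa=\nu\,(1-\eta)$, any $\lambda\in(\lL(\kappa,B),1)$, and $f$ such that $\JL[f,\lambda,\kappa]<0$. Set
\[
w:=1+\lambda+\nu a\,,\qquad W:=1+\lambda+\frac\nu r\,,\qquad\chi:=\frac{P\phi_f}w\,,
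\]
\[
X^2:=\nu\int_{\R^3}\frac{|\chi|^2}r\,d^3x=\int_\R\frac{\nu a}{w^2}\,|f'|^2\,dz\,,\qquad
Y^2:=\nu\int_{\R^3}\frac{|\phi_f|^2}r\,d^3x=\int_\R\nu a\,|f|^2\,dz\,.
\]
Since $(w-\eta\nu a)^{-1}\ge w^{-1}+\eta\nu a\,w^{-2}$, we have
\begin{equation}\label{gain}
\JL[f,\lambda,\nu]+\eta\,(X^2+Y^2)\le\JL[f,\lambda,\kappa]<0\,.
\end{equation}
The function $W\chi$ is square integrable and invariant under rotations of $(x_1,x_2)$, so $\Pi(W\chi)=w\chi=P\phi_f$. As $P$ is invertible on $\operatorname{Ran}\Pi^c$, we can define
\[
\phi:=\phi_f+\phi_1\,,\qquad\phi_1:=\nu\,P^{-1}\,\Pi^c(\chi/r)\,.
\]
Then $P\phi=W\chi$, and therefore $\int|P\phi|^2/W\,d^3x=\int|f'|^2/w\,dz$. By Lemma~\ref{L:coulomb},
\[
\tau:=(\phi_1,|P|\,\phi_1)=\nu\,\big(\sgn(P)\,\phi_1,\chi/r\big)\le(\sqrt6\,\nu\,\tau)^{1/2}X\,,
\]
so that $\tau\le\sqrt6\,\nu X^2$. It follows that $\nu\int|\phi_1|^2/r\,d^3x\le6\,\nu^2X^2$ and $2\,\|\phi_1\|^2\le\sqrt6\,\nu\sqrt{2/B}\,X^2$. Expanding the remaining terms of $J$, we get
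\[
J[\phi,\lambda]\le\JL[f,\lambda,\nu]+2\,\|\phi_1\|^2+2\sqrt6\,\nu XY\le\JL[f,\lambda,\nu]+\sqrt6\,\nu\,\big(1+\sqrt{2/B}\,\big)(X^2+Y^2)\,.
\]
Now $\sqrt{2/B}<\sqrt2\,d\le2-6\eta$, so the coefficient of $X^2+Y^2$ is at most
\[
3\sqrt6\,\eta^2\,(1-2\eta)\le\frac{3\sqrt6}8\,\eta<\eta\,.
\]
By \eqref{gain}, $J[\phi,\lambda]<0$. Since $\lambda>-1$, the form $J[\cdot,\lambda]$ is continuous in the graph norm of $P$, and $\phi$ can be replaced by an element of $C_0^\infty$. Hence $\lambda_1(\nu,B)\le\lambda$, and we conclude by letting $\lambda$ decrease to $\lL(\kappa,B)$.
\end{proof}

\end{document}
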